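\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\elle}{\mathcal{L}}
\newcommand{\emme}{\mathcal{M}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{D}[thm]{Definition}

\title{A short proof of a sharp Bogomolov-type bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian varieties, essential minimum, orthogonal complement}
\subjclass[2020]{11G10, 11G50}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Checcoli, Veneziano and Viada, which
bounds from below the essential minimum of a subvariety of an abelian variety
in terms of its degree and of the degree of the smallest translate containing
it. The proof applies the bound for transverse varieties just once, in the
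ambient variety itself, and gives a closed formula for the constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties and points below are defined over $\Qbar$. Let $A$ be an abelian
variety of dimension $g$ with a symmetric ample line bundle $\elle$. We write
$\hat h$ for the N\'eron--Tate height attached to $\elle$, and
$\deg V=\deg_\elle V=(\elle^{\dim V}\cdot V)$ for the degree of an
equidimensional closed subset $V$ of $A$. (In \cite{CVV12} degrees are
computed with the least very ample power of $\elle$. To recover that
convention, replace $\elle$ by this power throughout.)

By a \emph{translate} we mean a translate of an abelian subvariety. An
irreducible subvariety $Y$ of $A$ is \emph{transverse} if $A$ is the only
translate which contains it. The small points of an irreducible $Y$ are
measured by its \emph{essential minimum}
\[
\mu(Y)=\inf\bigl\{\theta \bigm| \{y\in Y : \hat h(y)\le\theta\}
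\text{ is Zariski dense in } Y\bigr\}.
\]
Ullmo \cite{Ull98} and Zhang \cite{Zha98} determined when it vanishes.

\begin{thm}[Bogomolov Conjecture]
One has $\mu(Y)=0$ exactly when $Y$ is the translate of an abelian subvariety
by a torsion point.
\end{thm}

Quantitative versions were obtained, among others, by David and Philippon
\cite{DP02}. For transverse varieties the expected dependence on the degree
is, up to $\eta$, the following.

\medskip
\noindent\emph{Effective Bogomolov Bound for $(A,\elle)$.} For each $\eta>0$
there is an effective constant $C(A,\elle,\eta)>0$ such that all transverse
$X\subsetneq A$ satisfy
\begin{equation}\label{EBB}
\mu(X)\ge C(A,\elle,\eta)\,(\deg X)^{-\frac{1}{\codim X}-\eta}.
\end{equation}

\medskip
Galateau \cite{Gal10} established the inequality \eqref{EBB} when $A$ has a
positive density of ordinary primes. This covers CM abelian varieties, powers
of elliptic curves and abelian surfaces, and conjecturally every $A$. For
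varieties which are not transverse one uses a relative notion.

\begin{D}
An irreducible variety $Y$ is \emph{transverse in a translate $H$} if $H$ is
the smallest translate containing $Y$. Its \emph{relative codimension} is
$\dim H-\dim Y$.
\end{D}

Our purpose is to give a short proof of the main theorem of Checcoli,
Veneziano and Viada \cite[Theorem 1.3]{CVV12}, in the following explicit form.

\begin{thm}\label{main}
Suppose that \eqref{EBB} holds for $(A,\elle)$. Let $Y$ be transverse in a
translate $H\subseteq A$, of relative codimension $k\ge1$. Then, for every
$\eta>0$,
\[
\mu(Y)\ge c(A,\elle,\eta)\,
\frac{(\deg H)^{\frac1k-\eta}}{(\deg Y)^{\frac1k+\eta}},
\qquad\text{where}\quad
c(A,\elle,\eta)=\frac{C\bigl(A,\elle,\frac{\eta}{4g}\bigr)}{(\deg A)^{1+\eta}}.
\]
In particular $c(A,\elle,\eta)$ is positive and effective.
\end{thm}

Together with Galateau's result, this recovers \cite[Theorem 1.4]{CVV12}.

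\begin{thm}\label{ordinary}
If $A$ has a positive density of ordinary primes, then the inequality of
Theorem \ref{main} holds unconditionally, with a positive constant depending
only on $A$, $\elle$ and $\eta$.
\end{thm}

The factor $\deg H$ in the numerator is what makes these bounds useful for
torsion anomalous intersections; see \cite{CVV,CV}. They are modelled on a
toric conjecture of Amoroso and David \cite[Conjecture 1.2]{AD03}, for which
see also \cite{PS08}. For powers of an elliptic curve they are due to Viada
\cite{Via09}. R\'emond \cite{Rem17} has placed such bounds in a conjectural
framework which also contains the Lehmer problem; we have not been able to
compare the reductions made in that work with the one given here.

\medskip

The proofs in \cite{Via09} and \cite{CVV12} move $Y$ from $H$ to a product of
simple abelian varieties, and must then keep track of the polarisation. This
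takes Bertrand's theorem on complements with bounded intersection, a change of
coordinates to general position, an expression of a power of $\elle|_H$ as a
product of pull-backs by isogenies, and a lower bound for each pull-back.

We enlarge $Y$ instead, and keep $(A,\elle)$ fixed. Suppose that $H=B$ is an
abelian subvariety. Let $B'$ be its orthogonal complement and let
$m=|B\cap B'|$. We apply \eqref{EBB} to a component of
\[
\{z\in B : mz\in Y\}+B'.
\]
Its essential minimum is at most $\mu(Y)/m^2$ and its degree is at most
$m^{2k}\deg A\deg Y/\deg B$. The powers of $m$ cancel in \eqref{EBB}, up to
$\eta$, so the elementary estimate $m\le(\deg B)^2$ is enough to conclude. None
of the four steps above is needed, nor is any decomposition of $A$ into simple
factors.

The idea of passing to a preimage, in order to trade height against degree at
a cost absorbed by $\eta$, comes from \cite[Theorem 1.1]{Via09} and
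\cite[Section 2.4]{CVV12}. The properties of $B'$ are classical; see
\cite[\S19]{Mum70} and \cite{MW93}, and \cite{Ber87,Phi} for orthogonality in
connection with heights. What we add is the use of $B'$ to make the preimage
transverse in $A$, together with the degree estimate of Lemma \ref{degree}.

\medskip

Section \ref{prelim} lists the standard facts which we use and deduces Theorem
\ref{ordinary} from Theorem \ref{main}. Section \ref{aux} constructs the
auxiliary variety, and Section \ref{proof} applies \eqref{EBB} to it.

\section{Preliminaries}\label{prelim}

\subsection{Standard facts on degrees}
Degrees are positive integers, invariant under translation and additive over
components. Let $f$ be an isogeny, and let $\emme$ be an ample bundle and $V$
an equidimensional closed subset on its target. As $f$ is finite and \'etale,
each component of $f^{-1}(V)$ maps onto a component of $V$, and the projection
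formula gives
\begin{equation}\label{pull}
\deg_{f^*\emme}f^{-1}(V)=|\ker f|\,\deg_\emme V.
\end{equation}
On an abelian variety of dimension $b$, the multiplication $[m]$ has a kernel
of order $m^{2b}$, and $[m]^*\emme\cong\emme^{\otimes m^2}$ for symmetric
$\emme$. Hence, if $V$ has codimension $k$,
\begin{equation}\label{mult}
\deg_\emme [m]^{-1}(V)=m^{2k}\deg_\emme V
\end{equation}
(see also \cite[Lemma 6]{Hin88}). Finally, for $V_1,V_2$ of dimensions
$d_1,d_2$, the binomial theorem gives
\begin{equation}\label{prod}
\deg_{\emme_1\boxtimes\emme_2}(V_1\times V_2)
=\binom{d_1+d_2}{d_2}\deg_{\emme_1}V_1\,\deg_{\emme_2}V_2 .
\end{equation}

\subsection{Standard facts on heights}
The N\'eron--Tate height is additive in the line bundle and compatible with
pull-back by homomorphisms. Moreover $\hat h\ge0$, $\hat h(mx)=m^2\hat h(x)$,
and $\hat h(x+t)=\hat h(x)$ when $t$ is torsion; see \cite[\S B.5]{HS00}. The
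torsion points of an abelian variety are Zariski dense.

\subsection{From Theorem \ref{main} to Theorem \ref{ordinary}}
Let $A$ have a positive density of ordinary primes. By
\cite[Theorem 1.1]{Gal10} there is $C_0(A,\elle)>0$ such that every transverse
$X$ of codimension $k\ge1$ satisfies
\begin{equation}\label{gal}
\mu(X)\ge\frac{C_0(A,\elle)}{\omega(X)}\bigl(\log(3\deg X)\bigr)^{-\lambda(k)},
\qquad \lambda(k)=(5g(k+1))^{k+1}.
\end{equation}
Here $\omega(X)$ is the least degree of a hypersurface of $A$, possibly
reducible, containing $X$. Chardin's estimate \cite{Cha89} bounds $\omega(X)$
by $(\deg X)^{1/k}$ times a constant depending on $(A,\elle)$. So the
inequality \eqref{EBB} holds with some positive constant. The proof of Theorem
\ref{main} uses only this inequality, and Theorem \ref{ordinary} follows.

\section{An auxiliary variety}\label{aux}

In this section $B$ is an abelian subvariety of $A$ of dimension $b$.

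\subsection{Definitions}
Let $\hat B$ be the dual of $B$. The \emph{orthogonal complement} $B'$ of $B$
is the identity component of the kernel of the homomorphism
\[
\psi:A\to\hat B,\qquad x\mapsto (t_x^*\elle\otimes\elle^{-1})|_B,
\]
where $t_x$ is the translation by $x$. We set $m=|B\cap B'|$. The next lemma
is classical.

\begin{lem}\label{orth}
The addition map $s:B\times B'\to A$ is an isogeny of degree
$m\le(\deg B)^2$, and $s^*\elle\cong\elle|_B\boxtimes\elle|_{B'}$. In
particular
\begin{equation}\label{pyth}
\hat h(x+x')=\hat h(x)+\hat h(x')\qquad\text{for } x\in B,\ x'\in B'.
\end{equation}
\end{lem}

\begin{proof}
The restriction $\psi|_B$ is the polarisation defined by $\elle|_B$. By the
Riemann--Roch theorem \cite[\S16]{Mum70}, it is an isogeny of degree
$(\deg B/b!)^2$. Thus $\dim B'=g-b$ and $m\le(\deg B)^2$. Since
$\ker s=\{(t,-t): t\in B\cap B'\}$, the map $s$ is an isogeny of degree $m$.

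By the definition of $B'$, the bundle $s^*\elle$ restricts to $\elle|_B$ on
each $B\times\{x'\}$. It restricts to $\elle|_{B'}$ on $\{0\}\times B'$. The
seesaw theorem \cite[\S5]{Mum70} now gives the isomorphism, and \eqref{pyth}
is the corresponding identity of heights.
\end{proof}

For a closed subset $V\subseteq B$ of pure codimension $k$ in $B$, define
\[
Z_V=\{z\in B : mz\in V\},\qquad \widetilde V=Z_V+B'=s(Z_V\times B').
\]
As $s$ is an isogeny, $\widetilde V$ is closed of pure codimension $k$ in $A$.

\subsection{The estimates}

\begin{lem}\label{degree}
For $V$ as above,
\[
\frac{\deg\widetilde V}{\deg A}\le m^{2k}\,\frac{\deg V}{\deg B}.
\]
\end{lem}

\begin{proof}
The group $B\cap B'$ is killed by $m$, so $Z_V\times B'$ is stable under
translation by $\ker s$. Therefore $s^{-1}(\widetilde V)=Z_V\times B'$. We also
have $s^{-1}(A)=B\times B'$. By \eqref{pull}, \eqref{prod} and Lemma
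\ref{orth},
\begin{align*}
m\deg\widetilde V&=\binom{g-k}{g-b}\deg Z_V\,\deg B',\\
m\deg A&=\binom{g}{g-b}\deg B\,\deg B'.
\end{align*}
Divide the first equality by the second. The quotient of the binomial
coefficients is at most $1$, and $\deg Z_V=m^{2k}\deg V$ by \eqref{mult}
applied in $B$.
\end{proof}

\begin{propo}\label{key}
Let $Y$ be transverse in $B$. Then $\widetilde Y$ has an irreducible component
$X$ which is transverse in $A$ and satisfies $m^2\mu(X)\le\mu(Y)$.
\end{propo}

\begin{proof}
Choose an irreducible component $Z$ of $Z_Y$, so that $[m]Z=Y$. Then $X=Z+B'$
is irreducible of the same dimension as $\widetilde Y$, hence is a component
of $\widetilde Y$.

Suppose that $X$ lies in a translate of an abelian subvariety $G$. Then $G$
contains the set of differences $X-X$. So it contains $B'$ and $Z-Z$, and hence
also $[m](Z-Z)=Y-Y$. Thus $Y\subseteq y+G$ for any $y\in Y$. Since $B$ is the
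smallest translate containing $Y$, we get $B\subseteq y+G$, and so
$B=B-y\subseteq G$. Therefore $G\supseteq B+B'=A$, and $X$ is transverse.

Let $\theta>\mu(Y)$. The map $[m]:Z\to Y$ is a finite surjection of irreducible
varieties, so the points $z\in Z$ with $\hat h(mz)\le\theta$ are dense in $Z$.
Their sums with the torsion points of $B'$ are dense in $X$ and have height at
most $\theta/m^2$. Hence $m^2\mu(X)\le\theta$, and we let $\theta$ tend to
$\mu(Y)$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $H=B$ is an abelian subvariety. Let $X$ be given by
Proposition \ref{key}; it is transverse of codimension $k$ in $A$, and
$\deg X\le\deg\widetilde Y$. Put $\epsilon=\eta/(4g)$ and
$C=C(A,\elle,\epsilon)$. By \eqref{EBB} and Lemma \ref{degree},
\[
\mu(Y)\ge m^2\mu(X)\ge C\,m^2(\deg\widetilde Y)^{-\frac1k-\epsilon}
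\ge C\,m^{-2k\epsilon}
\left(\frac{\deg B}{\deg A\,\deg Y}\right)^{\frac1k+\epsilon}.
\]
Lemma \ref{orth} gives
$m^{2k\epsilon}\le(\deg B)^{4k\epsilon}\le(\deg B)^{\eta}$. As all degrees are
at least $1$ and $0<\epsilon\le\eta$, we obtain
\[
\mu(Y)\ge\frac{C}{(\deg A)^{1+\eta}}\,
\frac{(\deg B)^{\frac1k-\eta}}{(\deg Y)^{\frac1k+\eta}}.
\]

In general $H=B+p$ for an abelian subvariety $B$, and we may take $p\in B'$
because $A=B+B'$. For $y\in Y$, equation \eqref{pyth} gives
$\hat h(y)=\hat h(y-p)+\hat h(p)\ge\hat h(y-p)$. Hence $\mu(Y)\ge\mu(Y-p)$.
The variety $Y-p$ is transverse in $B$ of relative codimension $k$, while
$\deg(Y-p)=\deg Y$ and $\deg B=\deg H$. The first case, applied to $Y-p$,
completes the proof.
\end{proof}

We end with a remark on Theorem \ref{ordinary}: the same $X$ also transfers
the finer bound \eqref{gal}. Let $\omega(Y;H)$ be the least degree of a
hypersurface $V$ of $H$ containing $Y$. Translating by $-p$ as above, we may
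assume that $H=B$. Then $\widetilde V$ is a hypersurface of $A$ containing
$X$, so Lemmas \ref{orth} and \ref{degree} give
\[
\omega(X)\le m^2\deg A\,\frac{\omega(Y;H)}{\deg H},\qquad
\deg X\le \deg A\,(\deg H)^{4k}\deg Y.
\]
If $A$ has a positive density of ordinary primes, then \eqref{gal} and the
inequality $\mu(Y)\ge m^2\mu(X)$ yield, for some $c_0(A,\elle)>0$,
\[
\mu(Y)\ge c_0(A,\elle)\,\frac{\deg H}{\omega(Y;H)}\,
\bigl(\log(3\deg H\deg Y)\bigr)^{-\lambda(k)}.
\]
Apart from the logarithm, this has the shape conjectured for tori in
\cite{AD03}.

\begin{thebibliography}{CVV12}

\bibitem[AD03]{AD03}
F.~Amoroso and S.~David, \emph{Minoration de la hauteur normalis\'ee dans un
tore}, J. Inst. Math. Jussieu \textbf{2} (2003), 335--381.

\bibitem[Ber87]{Ber87}
D.~Bertrand, \emph{Minimal heights and polarizations on abelian varieties},
MSRI preprint 06220-87, 1987.

\bibitem[Cha89]{Cha89}
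M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses
cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France
\textbf{117} (1989), 305--318.

\bibitem[CV]{CV}
S.~Checcoli and E.~Viada, \emph{On the Torsion Anomalous Conjecture in CM
abelian varieties}, arXiv:1605.04081.

\bibitem[CVV]{CVV}
S.~Checcoli, F.~Veneziano and E.~Viada, \emph{On torsion anomalous
intersections}, arXiv:1204.1435.

\bibitem[CVV12]{CVV12}
S.~Checcoli, F.~Veneziano and E.~Viada, \emph{A sharp Bogomolov-type bound},
New York J. Math. \textbf{18} (2012), 891--910; arXiv:1605.05198.

\bibitem[DP02]{DP02}
S.~David and P.~Philippon, \emph{Minorations des hauteurs normalis\'ees des
sous-vari\'et\'es de vari\'et\'es ab\'eliennes II}, Comment. Math. Helv.
\textbf{77} (2002), 639--700.

\bibitem[Gal10]{Gal10}
A.~Galateau, \emph{Une minoration du minimum essentiel sur les vari\'et\'es
ab\'eliennes}, Comment. Math. Helv. \textbf{85} (2010), 775--812.

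\bibitem[Hin88]{Hin88}
M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math.
\textbf{94} (1988), 575--603.

\bibitem[HS00]{HS00}
M.~Hindry and J.~H.~Silverman, \emph{Diophantine geometry: an introduction},
Graduate Texts in Mathematics, vol.~201, Springer, 2000.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Tata Institute of Fundamental Research
Studies in Mathematics, no.~5, 1970.

\bibitem[MW93]{MW93}
D.~Masser and G.~W\"ustholz, \emph{Periods and minimal abelian subvarieties},
Ann. of Math. (2) \textbf{137} (1993), 407--458.

\bibitem[Phi]{Phi}
P.~Philippon, \emph{Sur une question d'orthogonalit\'e dans les puissances de
courbes elliptiques}, preprint, hal-00801376.

\bibitem[PS08]{PS08}
P.~Philippon and M.~Sombra, \emph{Minimum essentiel et degr\'es d'obstruction
des translat\'es de sous-tores}, Acta Arith. \textbf{133} (2008), 1--24.

\bibitem[R\'em17]{Rem17}
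G.~R\'emond, \emph{G\'en\'eralisations du probl\`eme de Lehmer et applications
\`a la conjecture de Zilber--Pink}, Around the Zilber--Pink conjecture,
Panoramas et Synth\`eses, vol.~52, Soc. Math. France, 2017.

\bibitem[Ull98]{Ull98}
E.~Ullmo, \emph{Positivit\'e et discr\'etion des points alg\'ebriques des
courbes}, Ann. of Math. (2) \textbf{147} (1998), 167--179.

\bibitem[Via09]{Via09}
E.~Viada, \emph{A functorial lower bound for the essential minimum of
varieties in a power of an elliptic curve}, arXiv:0908.3062, 2009.

\bibitem[Zha98]{Zha98}
S.-W.~Zhang, \emph{Equidistribution of small points on abelian varieties},
Ann. of Math. (2) \textbf{147} (1998), 159--165.

\end{thebibliography}
\end{document}
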